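\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}
\title[Cohomology of every uniform lattice of $\SO(n,\mathbb H)$]{Non-invariant cohomology and automorphic representations for every uniform lattice of $\SO(n,\mathbb{H})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

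\begin{abstract}
Let $\Lambda$ be an arbitrary uniform lattice in $G=\SO(n,\mathbb H)$, $n\ge 6$. We show that $\Lambda$ itself, with no passage to a subgroup, has non-invariant cohomology in every even degree from $2n-4$ to $n(n-1)-(2n-4)$. The representation responsible occurs in $L^2(\Lambda\backslash G)$ at least $\lfloor (n-1)/3\rfloor$ times. All odd degrees in this range occur as well, except possibly for finitely many triples consisting of $n$ and the field and quaternion algebra of $\Lambda$. For $n\ge8$ the range is optimal. The proofs use theta lifts from forms of $\SO(5)$ at a prescribed level.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=\SO(n,\mathbb H)\cong\SO^*(2n)$, with $n\ge6$. Let $K=U(n)$ be a maximal compact subgroup, $\theta$ the Cartan involution, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the complexified Cartan decomposition. The Hermitian symmetric space $X=G/K$ has real dimension $n(n-1)$ and compact dual $X_u=\SO(2n)/U(n)$. For a uniform lattice $\Lambda\subset G$, possibly with torsion, put $X_\Lambda=\Lambda\backslash X$. A class in $H^*(X_\Lambda;\mathbb C)$ is {\it non-invariant} if it lies outside the image of the Matsushima homomorphism from $H^*(X_u;\mathbb C)$.

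We ask in which degrees {\it every} uniform lattice has non-invariant cohomology. The usual constructions, such as the special cycles of Millson and Raghunathan \cite{mr} and the theta series of Anderson \cite{an} and Li \cite{li92}, produce classes only for a sufficiently small subgroup of a given lattice. The closest results for a fixed lattice are those of Mondal and Sankaran. They concern the interval
\[ I_n=\{k\in\mathbb Z\mid 2n-4\le k\le n(n-1)-(2n-4)\}. \]
According to \cite[Theorem 1.1]{ms1}, all even degrees in $I_n$ occur if $n\ge8$, $\Lambda$ is torsionless, and its rational structure admits a Cartan involution of diagonal type. For odd $n$ the middle degree is obtained for a cofinal family of subgroups. The sequel \cite{ms2} treats the lattices constructed by Borel in all simple Hermitian groups.

Every uniform lattice determines a totally real field $F$ and a quaternion algebra $D$ over $F$; see \S\ref{fstr}. Our first theorem is as follows.

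\begin{theorem}\label{main1}
Let $n\ge6$ and let $\Lambda$ be any uniform lattice in $\SO(n,\mathbb H)$.

(i) $X_\Lambda$ has non-invariant cohomology in every even degree in $I_n$ and, if $\Lambda$ is torsionless, in the middle degree $\binom n2$.

(ii) There is a finite set of triples $(n,F,D)$ outside which $X_\Lambda$ has non-invariant cohomology in every degree in $I_n$.

(iii) For each $n\ge8$ there is a torsionless uniform lattice whose non-invariant cohomology occurs in exactly the degrees in $I_n$.

In particular, for all large $n$, every uniform lattice has non-invariant cohomology in degree $k$ if and only if $k\in I_n$.
\end{theorem}

This is deduced from a statement about $L^2(\Lambda\backslash G)$. A decreasing sequence $x\in\mathbb R^n$ defines a $\theta$-stable parabolic subalgebra $\q$ and an irreducible unitary representation $A_\q$ \cite{vz}. Write $m(\q,\Lambda)$ for its multiplicity in $L^2(\Lambda\backslash G)$. Matsushima's formula reads
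\[ H^*(X_\Lambda;\mathbb C)\cong\bigoplus m(\q,\Lambda)\,H^*(\mathfrak g,K;A_\q), \]
where the sum is over inequivalent $A_\q$ and the trivial representation gives the invariant classes. Let $\q_0,\q_1,\q_2$ correspond to
\[ (1,0,\dots,0,-1),\qquad (2,0,\dots,0,-1),\qquad (1,1,0,\dots,0). \]
Their Hodge types are $(n-2,n-2)$, $(n-1,n-2)$ and $(2n-3,0)$.

Let $s_F(k)$ be the dimension of the space of Hilbert cusp forms over $F$ of level one, parallel weight $k$ and trivial central character. Call $(F,D)$ {\it good} if $\mathrm{PGL}_2/F$ has a cuspidal representation of parallel weight $2$ which is Steinberg at the finite places ramified in $D$ and unramified at the other finite places.

\begin{theorem}\label{main2}
Let $n\ge6$ and let $\Lambda$ be any uniform lattice in $\SO(n,\mathbb H)$.

(i) $m(\q_0,\Lambda)\ge s_F(2n-2)\ge\lfloor (n-1)/3\rfloor$.

(ii) If $(F,D)$ is good, then $m(\q_1,\Lambda)+m(\q_2,\Lambda)>0$. All but finitely many pairs $(F,D)$ are good.

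(iii) There is an absolute constant $n_0$ such that $m(\q_2,\Lambda)>0$ whenever $n\ge n_0$. Thus $X_\Lambda$ then carries a non-zero holomorphic $(2n-3)$-form.
\end{theorem}

Part (i) contains \cite[Theorem 1.2]{ms1}, which asserts $m(\q_0,\Lambda)>0$ for $n\ge9$ and the lattices described above. The argument there descends a non-invariant cycle class from a finite cover. The pull-back of the descended cycle is a sum of translates, whose non-invariance does not follow formally, and we do not rely on that step.

Our classes are theta lifts, as in \cite{li92}. To prescribe the level, we lift representations whose finite components have non-zero local integrals for {\it every} compact subgroup of the adjoint group. Saito--Kurokawa representations of level one are of this kind, and their global sign condition turns out to hold in every case. Theorem \ref{main1}(iii) comes from an obstruction at a place where $D$ ramifies.

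Arthur's classification \cite{ar}, whose outstanding inputs are supplied in the preprints \cite{agikms,hd}, is used in Theorem \ref{main2}(ii) and \S\ref{vanish}. Theorems \ref{main1}(i), \ref{main2}(i) and \ref{main2}(iii) are independent of it.

In \S\ref{lifts} we construct the lifts. In \S\ref{parabolic} we identify the representations they generate and prove the vanishing result. The theorems are proved in \S\ref{proofs}.

\section{Arithmetic lattices and theta lifts}\label{lifts}

\subsection{$F$-structures}\label{fstr}
By the arithmeticity theorem and the classification of groups of type $D_n$ (see \cite[Ch.~18]{mo}), $\Lambda$ arises from the following data:
\begin{itemize}
\item a totally real field $F$ of degree $d$, with a real place $v_0$;
\item a quaternion algebra $D$ over $F$, ramified at $v_0$ and at no other real place;
\item a right $D$-space $V$ of rank $n$ with a skew-hermitian form $(\,,)$, definite at the other real places.
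\end{itemize}
We have $d\ge2$, since over $\mathbb Q$ such a form is isotropic \cite[Ch.~10]{sch}. The letter $w$ denotes a real place other than $v_0$, and $\A$ is the ad\`ele ring of $F$. At a finite place $v$, $\varpi$ is a uniformiser and $q=q_v$ is the order of the residue field. We write $\N,\T$ for the reduced norm and trace. The set $\Sigma$ of finite places ramified in $D$ has odd cardinality.

Let $\eta$ be the quadratic Hecke character of the discriminant of $V$. The discriminant is $(-1)^n$ times the reduced norm of a Gram matrix, and this norm is totally positive. Hence
\begin{equation}\label{eta}
\eta_v(-1)=(-1)^n\quad\text{at every real place } v.
\end{equation}

Let $\bO$ be the unitary group of $V$, a form of $O(2n)$. Let $\bG$ be its identity component and $\bG_{sc}$ the spin group. Then $G=\bG(F_{v_0})$ and $\bO(F)=\bG(F)$. Let $\widetilde\bG$ be the identity component of the similitude group, $\nu$ the multiplier, and $\overline\bG=\widetilde\bG/\mathbb G_m$.

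The image of $\Lambda$ in $\overline\bG(F_{v_0})$ lies in its own commensurator, which is $\overline\bG(F)$. Choose a compact open subgroup $\prod_{v<\infty}C_v$ of $\overline\bG(\A_f)$ containing this image. Put $C_w=\overline\bG(F_w)$ and $C_{v_0}=1$. For all $v$, let $\widetilde C_v$ be the preimage of $C_v$ in $\widetilde\bG(F_v)$, and let $C_v^1=\widetilde C_v\cap\bG(F_v)$.

\subsection{The Weil representation for similitudes}
A symmetric matrix $J\in \mathrm{GL}_2(F)$ defines a hermitian plane $W$ over $D$. We use the {\it hyperbolic} plane, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the {\it definite} plane, $J=I$. They are isometric at all $v\ne v_0$. Let
\[\widetilde\bH=\{h\in \mathrm{GL}_2(D)\mid hJ\,{}^t\bar h=\nu(h)J\},\quad \bH=\ker\nu,\quad \overline\bH=\widetilde\bH/\mathbb G_m.\]
Then $\overline\bH$ is a form of $\SO(5)$, and $\bH(F_w)=\Sp_4(\mathbb R)$. The group $\bH(F_{v_0})$ is $\Sp(1,1)$ or the compact group $\Sp(2)$, respectively.

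The group $\mathbf R=\{(g,h)\in\widetilde\bG\times\widetilde\bH\mid\nu(g)=\nu(h)\}$ acts on $\mathbb W=V\oplus V$ by $z\mapsto g^{-1}zh$. It preserves the symplectic form $\sum J_{ij}\T(z_i,z_j')$. A superscript $+$ will mean that $\nu$ is positive at the real places. Fix a non-trivial character $\psi$ of $\A/F$.

Where $W_v$ is hyperbolic, put $m(a,t)=\mathrm{diag}(a,t\bar a^{-1})$, and put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ for $\T b=0$. The Weil representation on Schwartz functions on $V_v$ \cite{ku} extends to $\mathbf R(F_v)$ in the usual way (cf.\ \cite{ro}), with
\begin{equation}\label{weil}
\begin{aligned}
\omega(g,m(a,t))\varphi(x)&=\eta(\N a)\,|\N a/t|^n\,\varphi(g^{-1}xa),\qquad t=\nu(g),\\
\omega(1,u(b))\varphi(x)&=\psi\big(\tfrac12\T(b(x,x))\big)\varphi(x).
\end{aligned}
\end{equation}
Scalars $(z,z)$ act trivially, and $\bO(F_v)$ acts linearly. For definite $W$ at $v_0$, take the Weil representation of $G\times\Sp(2)$, on which $(-1,-1)$ acts trivially, and extend it to $\mathbf R(F_{v_0})^+$ trivially on scalars. We obtain a representation $\omega$ of $\mathbf R(\A)^+$. Let $\Theta$ be the theta functional on its space.

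\begin{lemma}\label{automorphy}
$\Theta$ is invariant under $\mathbf R(F)^+$.
\end{lemma}
\begin{proof}
Each $\bH(F_v)$ is perfect, so its splitting is unique and $\bH(F)$ fixes $\Theta$. For hyperbolic $W$ the lemma now follows from \eqref{weil} with $a=1$.

Let $W$ be definite and $(g,h)\in\mathbf R(F)^+$. Fix a place $w$. By the Hasse--Schilling theorem and weak approximation, there is $a\in D$ with $\N a=\nu(g)$ such that $E=F(a)$ is complex at $w$. It is complex at $v_0$ as well. We may assume $h=aI$. Choose $t\in F^\times$ which is a local norm from $E$ at exactly the places other than $v_0$ and $w$. The plane $W'$ with matrix $\mathrm{diag}(1,t)$ is hyperbolic, since $-t\in\N D^\times$.

Regard $V$ as a skew-hermitian $E$-space whose form has trace $\T(\,,)$. The map $x\mapsto g^{-1}xa$ is a rational point of its unitary group. Pair this group with the hermitian $E$-planes with matrices $I$ and $\mathrm{diag}(1,t)$. Kudla's splittings \cite{ku}, with trivial splitting character, give operators $T_v$ and $T'_v$ lifting this map, and both $\otimes T_v$ and $\otimes T_v'$ fix the theta functional. Write
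\[\omega_{W,v}(g,aI)=c_vT_v,\qquad \omega_{W',v}(g,aI)=c'_vT_v'.\]
The hyperbolic case gives $\prod c_v'=1$. For $v\ne v_0,w$ the two $E_v$-planes are isometric, so $c_v=c_v'$.

For $v=v_0$ or $w$, rescale so that $(g,a)$ lies in the connected group $\bG(F_v)\times E_v^1$, where $E_v^1$ is the norm one circle. On this group we are comparing two lifts to the eightfold metaplectic cover. They differ by a continuous character of finite order, so $c_v=c_v'=1$. Hence $\prod c_v=1$.
\end{proof}

\subsection{Lifts invariant under $\Lambda$}
Let $\cS_v$ be the space of smooth $C_v^1$-fixed vectors of $\omega_v$. Let $\cH_v\subset\overline\bH(F_v)$ be the image of $\{h\mid\nu(h)\in\nu(\widetilde C_v)\}$. It acts unitarily on $\cS_v$ by
\[\Omega(h)=\omega(k,h),\qquad\text{for any }k\in\widetilde C_v\text{ with }\nu(k)=\nu(h).\]
Form the restricted products $\cS$ and $\cH$. The group $\cH$ is open in $\overline\bH(\A)$ and is compact modulo the image of $\bH(\A)$. Let $\Delta=\overline\bH(F)\cap\cH$. The image $\Delta^1$ of $\bH(F)$ is normal of finite index in $\Delta$. For $\varphi\in\cS$ and a cusp form $\phi$ on $\overline\bH(\A)$, put
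\[\vartheta(\varphi,\phi)(g)=\int_{\Delta^1\backslash\cH}\Theta\big(\omega(g)\Omega(h)\varphi\big)\overline{\phi(h)}\,dh,\qquad g\in\bO(\A).\]

\begin{proposition}\label{inner}
The restriction of $\vartheta(\varphi,\phi)$ to $G$ is left $\Lambda$-invariant. There is $c>0$ such that
\begin{equation}\label{rallis}
\langle\vartheta(\varphi,\phi),\vartheta(\varphi',\phi')\rangle_{\Lambda\backslash G}
=c\int_{\cH}\langle\Omega(h)\varphi,\varphi'\rangle\,\overline{\langle h\phi,\phi'\rangle}_{\Delta\backslash\cH}\,dh.
\end{equation}
\end{proposition}
\begin{proof}
Let $\lambda\in\Lambda$, and lift its image in $\overline\bG(F)$ to $\tilde\lambda\in\widetilde\bG(F)$. In $\widetilde\bG(\A)$ we have $\tilde\lambda=\lambda k$ with all $k_v\in\widetilde C_v$. So $\nu(\tilde\lambda)$ is totally positive, and it equals $\nu(\delta)$ for some $\delta\in\widetilde\bH(F)$. The image of $\delta$ lies in $\Delta$, and $\omega(\tilde\lambda,\delta)=\omega(\lambda)\Omega(\delta)$ on $\cS$. Since $\Omega$ commutes with $G$, Lemma \ref{automorphy} and the substitution $h\mapsto\delta h$ give the invariance.

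The condition $n\ge6$ is Weil's convergence condition \cite{we} for $V$ and the doubled space $W\oplus(-W)$. In this range the matrix coefficients of $\omega$ are integrable on $\bH(\A)$, and the Rallis inner product formula holds \cite{li92}. That formula is \eqref{rallis} for ordinary theta lifts, with $\bO(F)\backslash\bO(\A)$, $\bH(\A)$, $\bH(F)$ in place of $\Lambda\backslash G$, $\cH$, $\Delta$. Now $\vartheta(\varphi,\phi)$ is the average, over $y\in\cH$ modulo $\bH(\A)$, of the ordinary lifts of the pairs $(\Omega(y)\varphi,y\phi)$. Averaging in both arguments gives \eqref{rallis} with $\bO(F)\backslash\bO(\A)$ on the left.

It remains to pass to $\Lambda\backslash G$. The product of one theta kernel with the conjugate of another has the form $\sum_{x\in V^2}\Phi(g^{-1}x)$. As $V$ is anisotropic, the stabiliser of $x$ is the unitary group of a non-degenerate subspace of rank at least $4$. At each $v$ it therefore maps onto $\bO(F_v)/\mathrm{im}\,\bG_{sc}(F_v)$, an abelian group detected by determinant and spinor norm. Unfolding shows that the sum is orthogonal to all non-trivial characters of the compact abelian group $\bO(\A)/\bO(F)\,\mathrm{im}\,\bG_{sc}(\A)$.

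Its mean over $\bO(F)\backslash\bO(\A)$ thus equals its mean over $\bG_{sc}(F)\backslash\bG_{sc}(\A)$, and the same holds for $\vartheta(\varphi,\phi)\overline{\vartheta(\varphi',\phi')}$. By strong approximation the latter mean is the mean over $\Gamma\backslash G$ for some $\Gamma$ commensurable with $\Lambda$, hence over $\Lambda\backslash G$.
\end{proof}

\subsection{Local integrals}
Write $f_\varphi(h)=\langle\Omega(h)\varphi,\varphi\rangle$. For $\varphi\in\cS_v$ and a vector $\phi$ in a unitary representation of $\cH_v$, put
\[Z_v(\varphi,\phi)=\int_{\cH_v}f_\varphi(h)\overline{\langle h\phi,\phi\rangle}\,dh.\]

For the rest of this subsection $v$ is finite. The elements $m(a,t)$ and $u(b)$ generate a parabolic subgroup $P$ of $\overline\bH(F_v)$. We identify its Levi factor $M$ with $F_v^\times\times PD_v^\times$ by $m(a,t)\mapsto(\N a/t,a)$. Let $\mu$ be an unramified unitary character of $F_v^\times$. Let $\varrho$ be the trivial representation of $PD_v^\times$ or, if $D_v$ is split, an unramified tempered principal series. Put
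\[I_v(\mu,\varrho)=\Ind_P(\mu\eta\boxtimes\varrho)\otimes(\eta\circ\nu).\]
This is unitarily induced from $m(a,t)\mapsto\eta(\N a)\mu(\N a/t)\varrho(a)$.

\begin{lemma}\label{local}
Whatever the group $C_v$, there are $\varphi\in\cS_v$ and $\phi\in I_v(\mu,\varrho)$ with $Z_v(\varphi,\phi)\ne0$.
\end{lemma}
\begin{proof}
Let $V^\circ$ be the open set of $x\in V_v$ with zero annihilator in $D_v$. The group $D_v^\times$ acts properly on $V^\circ$, and $x\mapsto(x,x)$ is a submersion from $V^\circ$ to the pure quaternions. Since $n\ge6$, there is $x_0\in V^\circ$ with $(x_0,x_0)=0$.

As $C_v$ is compact, $M\cap\cH_v$ acts properly on $C_v^1\backslash V^\circ$ by $x\mapsto k^{-1}xa$, where $k\in\widetilde C_v$ and $\nu(k)=t$. The stabiliser of the class of $x_0$ is therefore compact. It fixes a vector $\phi_0\ne0$ of $\mu\boxtimes\varrho$, because an unramified principal series has fixed vectors under every compact subgroup. By properness, there is a $C_v^1$-stable compact open neighbourhood $Y\subset V^\circ$ of $x_0$ such that any $m$ whose translate $Y_m=kYa^{-1}$ meets $Y$ fixes $\phi_0$.

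Let $\varphi$ be the characteristic function of $Y$. By \eqref{weil} and Fourier inversion,
\[\int f_\varphi(u(b)m)\,db=\eta(\N a)|\N a/t|^n\,r(m),\]
where $r(m)$ is the density at $0$ of the image of Haar measure on $Y\cap Y_m$ under $x\mapsto(x,x)$. The function $r$ is non-negative, has compact support, and is positive near $1$.

Let $U\subset\cH_v$ be a small compact open subgroup fixing $\varphi$. Let $\phi$ be the $U$-invariant section supported on $PU$ with $\phi(1)=\phi_0$. The value at $1$ of $\int\overline{f_\varphi(h)}\,h\phi\,dh$ reduces to an integral over $P\cap\cH_v$. In it the two factors $\eta(\N a)$ cancel, leaving a positive multiple of $\phi_0$. So the operator $\int\overline{f_\varphi(h)}\,h\,dh$ is non-zero, and it has a non-zero diagonal coefficient.
\end{proof}

\begin{lemma}\label{decay}
There are a unit vector $\varphi_v\in\cS_v$ and an $F_v$-norm $\beta$ on the simple $M_2(D_v)$-module, with non-zero values in $q^{\mathbb Z/2}$, such that
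\[|f_{\varphi_v}(h)|\le\|h\|_v^{-n/40}\qquad(h\in\cH_v).\]
Here $\|h\|_v=\beta(h)\beta(h^{-1})$ is a product of operator norms. For almost all $v$ they are the standard unramified vector and norm.
\end{lemma}
\begin{proof}
Let $\cO_D$ be a maximal order of $D_v$. For an $\cO_D$-lattice $L\subset V_v$, let $L^\#$ be its dual for $\psi\circ\T(\,,)$. The points of the extended building of $\mathrm{GL}_{D_v}(V_v)$ are decreasing lattice functions $L(t)$, $t\in\mathbb R$, normalised so that $L(t+1)=\varpi L(t)$ \cite{bt}. Write $L(t+)=\bigcup_{s>t}L(s)$.

Put $e(k)=\frac12\mathrm{ord}\,\nu(k)$. The compact group $C_v$ acts isometrically on the building by $(kL)(t)=k\,L(t-e(k))$, and this action commutes with duality. The Bruhat--Tits fixed point theorem gives a function $L$ with
\[k\,L(t)=L(t+e(k))\quad(k\in\widetilde C_v),\qquad L(0)^\#=L(0+).\]
For almost all $v$ we take $L(0)=L(0+)$ to be the standard self-dual lattice. Let $\varphi_v$ be the normalised characteristic function of $L(0)$.

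Let $\mathcal E=e(\widetilde C_v)$, which is $\mathbb Z$ or $\frac12\mathbb Z$. For $t\in\mathcal E$ put $\bL(t)=L(t)\oplus L(t+)\subset\mathbb W_v$. Under the Heisenberg group, $\varphi_v$ is an eigenvector for the self-dual lattice $\bL(0)$. Let $\varphi'$ be a unit eigenvector for another self-dual lattice $\bL'$. The translates of $\varphi_v$ by $\bL'/(\bL'\cap\bL(0))$ are orthonormal, and their inner products with $\varphi'$ have equal absolute value. Bessel's inequality gives, with $e=e(h)$,
\begin{equation}\label{bessel}
|f_{\varphi_v}(h)|\le[\bL(-e)h+\bL(0):\bL(0)]^{-1/2}.
\end{equation}

Put $\beta(z)=\inf\{q^{-t}\mid t\in\mathcal E,\ z\in\bL(t)\}$. The function $L$ is split by a decomposition of $V_v$ into at least $n$ simple $D_v$-modules $S_i$. The normed module $S_i\oplus S_i$ is determined by the lengths, in $S_i$, of the four steps of
\[L(0)\supset L(0+)\supset L(\tfrac12)\supset L(\tfrac12+)\supset L(1).\]
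These lengths add up to $1$ if $D_v$ is split and to $2$ otherwise, so there are at most ten possibilities. Hence some $p\ge n/10$ of the normed modules are isomorphic. We use one of them to define $\|h\|_v$.

On this module write $\beta(h)=q^{j-e}$. Replacing $h$ by $h^{-1}$ if necessary, we may assume $q^{2j}\ge\|h\|_v$. There is a vector $z$ with $\beta(z)=q^{-t}$ and $\beta(zh)=q^{j-e-t}$. Its $p$ copies show that the image of $\bL(t)h$ in $\mathbb W_v/\bL(t+e)$ has order at least $q^{pj}$. Apply $k\in\widetilde C_v$ with $e(k)=-t-e$. The index in \eqref{bessel} is then seen to be at least $q^{pj}\ge\|h\|_v^{n/20}$.
\end{proof}

\subsection{A Poincar\'e series}
At each place $w$ let $\varphi_w\in\cS_w$ be the normalised Gaussian. It generates a holomorphic or antiholomorphic discrete series of $\Sp_4(\mathbb R)$ of scalar weight $n$. We have $|f_{\varphi_w}|=\Xi^n$, where $\Xi(h)=(\cosh t_1\cosh t_2)^{-1}$ if $h$ has singular values $e^{\pm t_1},e^{\pm t_2}$.

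\begin{proposition}\label{poincare}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and let $W$ be definite. Let $\varphi=\otimes\varphi_v$, where $\varphi_{v_0}\in\cS_{v_0}$ is any unit vector and the other $\varphi_v$ are those just chosen. Then $\vartheta(\varphi,\phi)$ is non-zero on $G$ for some $\phi$.
\end{proposition}
\begin{proof}
The quotient $\Delta\backslash\cH$ is compact. By \eqref{rallis} it suffices to show that the kernel $\sum_{\gamma\in\Delta}f_\varphi(x^{-1}\gamma y)$ is continuous and not identically zero.

At real places let $\|h\|_v$ be the Euclidean operator norm of $\Ad\,h$ on $M_2(D_v)$; thus $\|h\|_{v_0}=1$. Put $\|h\|=\prod_v\|h\|_v$. An element $\gamma\ne1$ of $\Delta$ is semisimple, so $\Ad\,\gamma-1$ has non-zero eigenvalues. Their product lies in $F^\times$, and the product formula gives
\begin{equation}\label{product}
\prod_{v\mid\infty}\|\Ad\,\gamma-1\|_v\prod_{v<\infty}\|\gamma\|_v\ge1.
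\end{equation}

Put $A=260$. We claim that, for an absolute constant $\kappa\ge1$,
\begin{equation}\label{count}
\sum_{\gamma\in\Delta}\|\gamma\|^{-A}\le\kappa^d.
\end{equation}
For finite $v$ let $U_v$ be the compact open subgroup of $\cH_v$ on which $\|h\|_v=1$. A coset $hU_v$ with $\|h\|_v=q^{i/2}$ is determined by the norm $z\mapsto\beta(zh)/\beta(h)$, hence by its balls of radii $1$ and $q^{1/2}$. Each lies between $B$ and $\varpi^{-i}B$, where $B$ is the corresponding ball of $\beta$. The module has dimension at most $8$, so there are at most $q^{128i}$ such cosets. Therefore
\[\int_{\cH_v}\|h\|_v^{-A}dh\le(1-q^{-2})^{-1}\mathrm{vol}(U_v).\]
At real places the integral is finite. There we fix, independently of all the data, a symmetric compact neighbourhood $U_v$ of $1$ with $\|\Ad\,h-1\|_v<1$ on $U_v^2$. By \eqref{product} the sets $\gamma\prod U_v$ are disjoint. Comparing the sum with the integral over $\cH$, and using $\zeta_F(2)\le\zeta(2)^d$, we get \eqref{count}. Since $\Xi(h)\le2\|h\|_w^{-1/2}$, this and Lemma \ref{decay} show that the kernel converges locally uniformly for large $n$.

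Fix a probability measure $db$ on $\Sp_4(\mathbb R)/\{\pm1\}$ with continuous compactly supported density. Consider the continuous functions
\[y\mapsto\|y\|^A\,\|\Ad\,y-1\|\int\Xi(b^{-1}yb)^n\,db.\]
They decrease with $n$, and for large $n$ they vanish at infinity. They tend to $0$ pointwise, since for $y\ne1$ the fixed points of $y$ in the Siegel half space form a null set. By Dini's theorem they are bounded by $\varepsilon=1/(4\kappa^2)$ once $n\ge n_0$, for an absolute $n_0\ge40(A+1)$.

Now average over $b=(b_w)_w$. By Lemma \ref{decay}, \eqref{product} and $\|\Ad\,\gamma-1\|_{v_0}\le2$,
\[\int\sum_{\gamma\ne1}|f_\varphi(b^{-1}\gamma b)|\,db\le2\varepsilon^{d-1}\sum_{\gamma}\|\gamma\|^{-A}\le2\varepsilon^{d-1}\kappa^d\le\tfrac12,\]
as $d\ge2$. Since $f_\varphi(1)=1$, the kernel is non-zero at some point $(b,b)$.
\end{proof}

\subsection{Hilbert modular forms}
\begin{lemma}\label{levelone}
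For even $k\ge6$ we have $s_F(k)\ge\lfloor k/6\rfloor$.
\end{lemma}
\begin{proof}
As $F\ne\mathbb Q$, for each even $j\ge2$ there is a holomorphic Eisenstein series $E_j$ of level one with constant term $1$ at all cusps. In its expansion indexed by $\cO_F$, the coefficient of $1$ is $c_j=2^d/\zeta_F(1-j)$. The element $1$ is not a sum of two totally positive integers. So if $E_4=E_2^2$ and $E_6=E_2^3$, then $c_4=2c_2$ and $c_6=3c_2$. The functional equation and the Cauchy--Schwarz inequality would give
\[\frac43=\frac{c_4^2}{c_2c_6}=\Big(\frac{10}3\Big)^d\,\frac{\zeta_F(2)\zeta_F(6)}{\zeta_F(4)^2}\ge\Big(\frac{10}3\Big)^d,\]
which is false. Hence one of $E_2(E_4-E_2^2)$ and $E_6-E_2^3$ is a cusp form $f\ne0$ of weight $6$. The forms $f^jE_2^{k/2-3j}$, $1\le j\le k/6$, are independent. Indeed, a relation would make $f/E_2^3$ locally constant, hence zero.
\end{proof}

\begin{lemma}\label{good}
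All but finitely many pairs $(F,D)$ are good.
\end{lemma}
\begin{proof}
For a finite set $S$ of finite places put
\[\mathcal M(S)=2^{1-d}|\zeta_F(-1)|\prod_{v\in S}\frac{q_v-1}2.\]
Let $c(S)$ be the order of the narrow class group modulo squares and the primes of $S$. Let $B$ be a quaternion algebra with finite ramification $S$, and take as level for $PB^\times$ the normaliser of a maximal order. If $B$ is totally definite, the class set has mass $\mathcal M(S)$ by Eichler's formula. If $B$ splits at exactly one real place, the Shimura curve has area $4\pi\mathcal M(S)$. It has $c(S)$ components, uniformised by maximal arithmetic Fuchsian groups \cite{bo}.

Suppose that $(F,D)$ is not good. If $d$ is even, the Jacquet--Langlands correspondence shows that the components of the curve for $S=\Sigma$ have genus zero. There are only finitely many classes of maximal arithmetic Fuchsian groups of genus zero \cite{lmr}, and hence finitely many such pairs.

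If $d$ is odd, take $B$ totally definite with $S=\Sigma$. By the same correspondence, all functions on the class set factor through the reduced norm. So $\mathcal M(\Sigma)\le c(\Sigma)$. Remove one place from $\Sigma$ to get $S'$. Then $\mathcal M(S')\le2\mathcal M(\Sigma)$ and $c(S')\ge c(\Sigma)$, so the curve for $S'$ has a component of area at most $8\pi$. There are finitely many classes of arithmetic Fuchsian groups of bounded coarea \cite{bo}, hence finitely many $F$. For each $F$, the inequality $\mathcal M(\Sigma)\le c(\emptyset)$ leaves finitely many $\Sigma$.
\end{proof}

\section{$L^2(\Lambda\backslash G)$ and $\theta$-stable parabolic subalgebras}\label{parabolic}

\subsection{Cohomology in low degrees}\label{low}
The Levi subgroup of $\q=\mathfrak l\oplus\mathfrak u$ has the form
\[L=\prod U(a_i,b_i)\times\SO(n-r,\mathbb H),\qquad r=\sum(a_i+b_i).\]
By \cite{vz}, $H^*(\mathfrak g,K;A_\q)$ is the cohomology of the compact dual of $L/(L\cap K)$, shifted by
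\[R(\q)=\dim(\mathfrak u\cap\mathfrak p)=rn-\tfrac12r(r+1)-\sum a_ib_i.\]
This compact dual is Hermitian symmetric. So the cohomology is non-zero in exactly the degrees $R(\q),R(\q)+2,\dots,n(n-1)-R(\q)$. We have $R(\q_0)=2n-4$ and $R(\q_1)=R(\q_2)=2n-3$.

\begin{lemma}\label{small}
If $n\ge8$ and $0<R(\q)<2n-4$, then $L=U(1)\times\SO(n-1,\mathbb H)$.
\end{lemma}
\begin{proof}
We have $R(\q)\ge rn-r(r+1)/2-r^2/4$. This concave function of $r$ equals $2n-4$ at $r=2$, and equals $n(n-2)/4\ge2n-4$ at $r=n$. Hence $r=1$.
\end{proof}

\subsection{The representations generated by the lifts}
We use three representations of $\bH(F_{v_0})$, all with infinitesimal character $(n-1,n-2)$. Types of $\Sp(1)\times\Sp(1)$ are written $(a;b)$.
\begin{itemize}
\item $\xi_0$ is the Langlands quotient of $\Ind_P(|\cdot|^{1/2}\boxtimes\mathrm{Sym}^{2n-4})$, a unitary representation of $\Sp(1,1)$.
\item $\xi_1$ is the discrete series of $\Sp(1,1)$ with lowest type $(n-1;n-3)$.
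\item $\xi_2$ is the representation of $\Sp(2)$ with highest weight $(n-3,n-3)$.
\end{itemize}

\begin{lemma}\label{arch}
If $\pi$ is an irreducible unitary representation of $G$ and $\pi\otimes\xi_i$ is a quotient of $\omega_{v_0}$, then $\pi\cong A_{\q_i}$. Moreover $Z_{v_0}$ is not identically zero on $\xi_i$.
\end{lemma}
\begin{proof}
By \cite{pr}, $\pi$ has infinitesimal character $(n-1,n-2,n-3,\dots,0)$, which is that of the trivial representation. In the Fock model the types $(a;b)$ of $\Sp(1)\times\Sp(1)$ and $(a,b)$ of $\Sp(2)$ have degree $a+b$. In the joint harmonics they correspond to the $K$-types
\[(a,0,\dots,0,-b)\quad\text{and}\quad(a+2,b+2,2,\dots,2),\]
for a suitable sign of $\psi_{v_0}$, which we fix \cite{lptz}.

All types of $\xi_0$ and $\xi_1$ have $a+b\ge2n-4$, by Frobenius reciprocity and Blattner's formula respectively. So their lowest types $(n-2;n-2)$ and $(n-1;n-3)$ have minimal degree. By Howe's theorem on types of minimal degree \cite{ho}, $\pi$ contains, for $i=0,1,2$, the $K$-type
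\[(n-2,0,\dots,0,2-n),\quad(n-1,0,\dots,0,3-n),\quad(n-1,n-1,2,\dots,2).\]
In each case this is the sum of the roots of $\mathfrak u_i\cap\mathfrak p$. Together with unitarity and the infinitesimal character, it characterises $A_{\q_i}$ \cite[Proposition 6.1]{vz}.

The pair $(\Sp(1,1),G)$ is in the stable range, where the local integral is non-zero for every irreducible unitary representation of the smaller group \cite{li89}. For $\xi_2$, which occurs in $\omega_{v_0}$, use Schur orthogonality. Only $\cS_{v_0}$ contributes, since $-1$ acts trivially in $\xi_i$.
\end{proof}

By a {\it twist} of a representation of $\overline\bH(\A)$ we mean its product with $\chi\circ\nu$, where $\chi$ is a Hecke character with $\chi^2=1$.

\begin{proposition}\label{criterion}
Let $\sigma$ be an irreducible cuspidal representation of $\overline\bH(\A)$, isomorphic to none of its twists with $\chi\ne1$. Suppose that:
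\begin{itemize}
\item each finite component has the form $I_v(\mu,\varrho)$;
\item each $\sigma_w$ is the holomorphic discrete series of scalar weight $n$;
\item the restriction of $\sigma_{v_0}$ to $\bH(F_{v_0})$ contains $\xi_i$.
\end{itemize}
Then the lifts of $\sigma$ generate a subspace of $L^2(\Lambda\backslash G)$ containing $A_{\q_i}$. Two such $\sigma$ which are not twists of each other give orthogonal subspaces.
\end{proposition}
\begin{proof}
The characteristic function of $\overline\bH(F)\cH$ is the average of a finite group of characters $\chi\circ\nu$. So on $\sigma$ the product $\langle\,,\rangle_{\Delta\backslash\cH}$ is a positive multiple of the Petersson product. Between representations which are not twists of each other it vanishes. With \eqref{rallis}, this proves the last assertion.

For pure tensors, the square of the norm of $\vartheta(\varphi,\phi)$ is now a positive multiple of the absolutely convergent product $\prod Z_v(\varphi_v,\phi_v)$. Almost all unramified factors are therefore non-zero. The others can be made non-zero by Lemma \ref{local} at finite places and by Lemma \ref{arch} at $v_0$. At $w$ we use the Gaussian and Schur orthogonality, since $\sigma_w$ restricts to the sum of the holomorphic and antiholomorphic series of weight $n$.

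Varying the vectors at $v_0$, we get a non-zero map $\omega_{v_0}\otimes\bar\xi_i\to L^2(\Lambda\backslash G)$ which is equivariant for $G$ and invariant for $\bH(F_{v_0})$. Project it to an irreducible summand and apply Lemma \ref{arch}.
\end{proof}

\subsection{Lattices with no non-invariant cohomology below $2n-4$}\label{vanish}
In this subsection $n\ge8$, and $\q$ has Levi subgroup $U(1)\times\SO(n-1,\mathbb H)$. Following the strategy of Bergeron, Millson and M\oe glin \cite{bmm}, we show that $A_\q$ can occur only through a theta lift. The argument on growth of characters is due to Bergeron and Clozel \cite{bc}.

\begin{lemma}\label{pole}
Let $\pi$ be an automorphic representation of $\bG(\A)$ with $\pi_{v_0}=A_\q$. For some Hecke character $\chi$ with $\chi^2=1$, the rightmost pole of the partial standard $L$-function $L^S(s,\pi\times\chi)$ is at $n-1$ or $n$.
\end{lemma}
\begin{proof}
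Let $\bG'$ be $\bG$ or an iterated elliptic endoscopic group of it. The latter are products of quasi-split even special orthogonal groups of total size $2n$. Let $Y$ range over the semisimple elements of the Lie algebra of $\bG'(F_{v_0})$ with eigenvalues $1,1,-1,-1,0,\dots,0$ on $\mathbb C^{2n}$. Normalise virtual characters by the square root of the Weyl discriminant. Say that one has {\it growth at most $b$} if its value at $\gamma\exp tY$ is $O(e^{b't})$ as $t\to\infty$, for all $b'>b$, all $Y$, and all $\gamma$ which commute with $Y$ and are strongly regular in $\SO(2n,\mathbb C)$. Endoscopic transfer preserves this property, because normalised transfer factors have constant absolute value.

Along such rays a character is given by the character of a Jacquet module \cite{hs}. So an irreducible representation with Langlands exponent $\mathbf e$ has growth at most $\max_Y\mathbf e(Y)$. If the maximum is attained in the split component of its Langlands parabolic, then no positive combination of irreducible characters involving it has smaller growth. The exponent of a module $A_{\q'}(\lambda)$ is the half sum of the positive restricted roots of its Levi subgroup \cite[Theorem 6.16]{vz}. For $\pi_{v_0}$ the maximum is attained in this way, and it equals $(n-2)+(n-3)=2n-5$.

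In the stable trace formula (see \cite[Ch.~3]{ar} and \cite{bc}), retain the terms with the infinitesimal character of $\pi$ and with its Satake parameters in $\mathrm{GL}(2n,\mathbb C)$ outside $S$. Away from $v_0$ fix an idempotent test function which does not annihilate $\pi$. The trace $I^{\bG}$ becomes a positive combination of characters of $G$ involving $\pi_{v_0}$. It is a finite combination of transfers of stable terms $S^{\bG'}$, with $\bG'$ quasi-split. Each $S^{\bG'}$ equals $I^{\bG'}$ minus a combination of transfers from smaller groups. As the infinitesimal character is regular, only the discrete spectrum contributes to $I^{\bG'}$.

In particular some quasi-split $\bG'$ has discrete spectrum with these Satake parameters. By \cite[Theorem 1.5.2]{ar} they are those of a formal sum $\Psi=\boxplus\,\tau_i[d_i]$, with $\tau_i$ self-dual cuspidal on $\mathrm{GL}(N_i)$ and $\sum N_id_i=2n$. By the Jacquet--Shalika theorem, $\Psi$ does not depend on $\bG'$. The components at $v_0$ of the representations in $I^{\bG'}$ lie, up to outer automorphisms, in the corresponding Arthur packets. These are Adams--Johnson packets \cite{amr}. They consist of modules $A_{\q'}(\lambda)$ for which the $\mathrm{SL}_2$ of $\Psi$ is principal in the dual of the Levi subgroup.

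List $N_i$ copies of each string $\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$, and let $b$ be the sum of the two largest entries. For quasi-split $\bG'$, the term $I^{\bG'}$ has growth at most $b$. By induction so has each $S^{\bG'}$, and hence so has $I^\bG$. Thus $b\ge2n-5$.

If the two entries came from different strings, we would have $b\le n-1$. So $b=d_i-2$ for some $i$, and $d_i\ge2n-3$. Then $N_i=1$, $\tau_i$ is a character $\chi$ with $\chi^2=1$, and $d_i$ is odd. Finally $L^S(s,\pi\times\chi)$ is $\prod_{|j|\le(d_i-1)/2}\zeta_F^S(s-j)$ times an Euler product which converges absolutely for $\mathrm{Re}\,s>2$.
\end{proof}

Suppose that $\Sigma$ contains a place $v$ of odd residue characteristic. Choose a CM field $E=F(\mathbf i)\subset D$, with $\T\mathbf i=0$, in which $v$ is inert. Take $V=D^n$ with $(x,y)=\sum\bar x_j\mathbf iy_j$. This form is definite at every $w$. Let $\cO_E$ be the ring of integers of $E_v$. The compact group $Q=\mathrm{SU}_n(\cO_E)$ lies in $\bG(F_v)$.

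\begin{lemma}\label{noline}
The Weil representation attached to $V_v$ and a hermitian line over $D_v$ has no $Q$-stable line.
\end{lemma}
\begin{proof}
The symplectic space is $V_v$, with a multiple of $\T(\,,)$. The different of $D_v$ is generated by a uniformiser $\Pi$. So some lattice $B=\cO_D^n\Pi^j$ has dual $B^\#=B\Pi^{-1}$, and $B^\#/B\cong\mathbb F_{q^2}^n$. We use the lattice model \cite{mvw}. The space $\omega^B$ of $B$-fixed vectors carries the Weil representation of $\Sp(B^\#/B)$, and $\omega$ is the direct sum of the Heisenberg translates of $\omega^B$ by $x\in V_v/B^\#$. The group $Q$ permutes these summands.

Suppose that a $Q$-eigenvector has a non-zero component at $x=x'+x''\Pi$, where $x',x''\in E_v^n$. The orthogonal complement of $x',x''$ in $\cO_E^n$ has corank at most $2$. Its reduction thus has a non-degenerate subspace of dimension $n-4\ge3$. So the complement contains a unimodular summand of rank $3$, and $x$ is fixed by a subgroup $\mathrm{SU}_3(\cO_E)$ of $Q$.

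This subgroup stabilises a line in $\omega^B$. Up to a character, it acts on $\omega^B$ by a multiple of the Weil representation of $\mathrm{SU}_3(\mathbb F_q)$. But the irreducible constituents of that representation have dimensions $q^2-q$ and $q^2-q+1$ \cite{ge}.
\end{proof}

\begin{proposition}\label{zero}
For this $V$, let $\Lambda=\bG(F)\cap C$, where $C\subset\bG(\A_f)$ is any compact open subgroup containing $Q$. Then $m(\q,\Lambda)=0$.
\end{proposition}
\begin{proof}
Otherwise there is a representation $\pi$ as in Lemma \ref{pole} such that $\pi_v$ has a $Q$-fixed vector. Twist $\pi$ by the composite of $\chi$ with the spinor norm, and choose a cuspidal representation $\pi'$ of $\bO(\A)$ lying over the result. Since $\bO(F_v)=\bG(F_v)$, the component $\pi_v'$ has a $Q$-stable line.

Yamana \cite[\S\S9--10]{ya} proves the following. If the standard $L$-function of a cuspidal representation of $\bO(\A)$ has its rightmost pole at $n-r>0$, then its product with some sign character has a non-zero theta lift to the unitary group of a hermitian $D$-space of rank $r$. For $\pi'$ we have $r\le1$. If $r=0$, then $\pi'$ is a character, which is false at $v_0$. If $r=1$, then $\pi_v'$ or its dual is, up to a character, a quotient of the representation in Lemma \ref{noline}. As $Q$ is compact, this contradicts that lemma.
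\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

\noindent{\it Proof of Theorem \ref{main2}.}
Let $\tau$ be a cuspidal representation of $\mathrm{PGL}_2(\A)$ of level one and parallel weight $2n-2$. By Lemma \ref{levelone} there are $s_F(2n-2)\ge\lfloor(n-1)/3\rfloor$ of them. All Hilbert cusp forms used here are tempered \cite{bl}. So each finite component $\tau_v$ is induced from an unramified unitary character $\mu_v$.

(i) Take $W$ hyperbolic. We use Gan's description \cite{ga} of the Saito--Kurokawa representations of $\overline\bH$, which extends work of Waldspurger and Piatetski-Shapiro. The theta lifts of the local Waldspurger packets of $\tau\otimes\eta$ are representations $\sigma_v^\pm$ of $\overline\bH(F_v)$, each irreducible or zero. A non-zero product $\otimes\sigma_v^{\epsilon_v}$ lies in the discrete spectrum if $\prod\epsilon_v=\epsilon(\frac12,\tau\otimes\eta)$. At finite places $\sigma_v^+=\Ind_P(\mu_v\eta_v\boxtimes1)$. The representation $\sigma_w^-$ is the holomorphic discrete series of weight $n$, and $\sigma_{v_0}^-$ restricts to $\xi_0$.

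Choose the sign $+$ at all finite places and $-$ at all real places. By \eqref{eta},
\[\epsilon(\tfrac12,\tau\otimes\eta)=(-1)^{(n-1)d}\prod_{v<\infty}\eta_v(-1)=(-1)^{(n-1)d}(-1)^{nd}=(-1)^d.\]
So the sign condition holds. The resulting representation is cuspidal, since it is discrete and has a tempered component \cite{wa}. Let $\sigma(\tau)$ be its twist by $\eta\circ\nu$. Its finite components are $I_v(\mu_v,1)$.

At almost all places the Satake eigenvalues of $\sigma(\tau)$ are $\mu_v(\varpi)^{\pm1}$ and $\eta_v(\varpi)q^{\pm1/2}$. Comparing absolute values, we see that $\sigma(\tau')\cong\sigma(\tau)\otimes(\chi\circ\nu)$ forces $\chi=1$ and $\tau'=\tau$. Proposition \ref{criterion} now gives $s_F(2n-2)$ orthogonal copies of $A_{\q_0}$.

(ii) Let $\tau'$ be the representation of weight $2$ given by goodness, and let $\varrho$ be its transfer to $PD^\times$. Then $\varrho_v$ is trivial for $v\in\Sigma$, and is an unramified tempered principal series at the other finite places. Consider the generic parameter $(\tau\otimes\eta)\boxplus\tau'$ of $\SO(5)$, of Yoshida type. Its component group is $(\mathbb Z/2)^2$. By the multiplicity formula of Arthur and Ishimoto \cite{ar,is}, on any form of $\SO(5)$ a member of the packet is in the discrete spectrum if the product of its local characters of this group is trivial.

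At each finite place the packet of $\overline\bH(F_v)$ has the single member $\Ind_P(\mu_v\eta_v\boxtimes\varrho_v)$. At each $w$ choose the holomorphic member, which has weight $n$. Let $\epsilon$ be the product of the characters of these representations. Its value at the central element $-1$ is $(-1)^{\#\Sigma}=-1$.

At $v_0$ the local component group equals the global one. Its two characters which are non-trivial at $-1$ belong to the discrete series of $\SO(4,1)$ containing $\xi_1$ and to the representation $\xi_2$ of the compact group $\SO(5)$. Choose the one with character $\epsilon$, and take $W$ hyperbolic or definite accordingly. The product is then discrete and tempered, hence cuspidal.

Its twist $\sigma$ by $\eta\circ\nu$ has finite components $I_v(\mu_v,\varrho_v)$. Since $\tau$ and $\tau'$ have different weights, a character fixing $\sigma$ fixes $\tau'$. That character is trivial, because $\tau'$ has a Steinberg component and so is not dihedral. Proposition \ref{criterion} gives $A_{\q_1}$ or $A_{\q_2}$. The finiteness assertion is Lemma \ref{good}.

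(iii) Apply Proposition \ref{poincare} with $\varphi_{v_0}$ in the $\xi_2$-isotypic part of the Fock model. By Lemma \ref{arch}, the resulting non-zero function generates a multiple of $A_{\q_2}$. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{main1}.}
By \S\ref{low}, $A_{\q_0}$ contributes to all even degrees in $I_n$, and each of $A_{\q_1}$ and $A_{\q_2}$ contributes to all odd degrees in $I_n$.

(i) The even degrees follow from Theorem \ref{main2}(i). This covers the middle degree when $\binom n2$ is even. If $\binom n2$ is odd and $\Lambda$ is torsionless, the Euler characteristic of $X_\Lambda$ is negative by Hirzebruch proportionality. So some odd Betti number is non-zero, and by the hard Lefschetz theorem so is the middle one. Non-zero classes of odd degree are non-invariant.

(ii) By Theorem \ref{main2}(ii) and (iii), an odd degree can be missing only if $n<n_0$ and $(F,D)$ is not good. There are finitely many such triples.

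(iii) Fix a real quadratic field $F$. Let $D$ be ramified at $v_0$ and at one finite place $v$ of odd residue characteristic, with $q_v$ so large that $(F,D)$ is good. Take $\Lambda$ as in Proposition \ref{zero}, with $C$ so small at another finite place that $\Lambda$ is torsionless. All degrees in $I_n$ occur, by Theorem \ref{main2}. No other degree does, by Lemma \ref{small} and Proposition \ref{zero}. \hfill$\Box$

\begin{remark}{\em
We have not decided whether the finite set in Theorem \ref{main1}(ii) can be taken to be empty, even for torsionless lattices. Only the odd degrees are in question, and only for pairs $(F,D)$ which are not good and for $n<n_0$. We have not computed $n_0$, and the value given by our proof would be very large.}
\end{remark}

\end{document}
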